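\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\dg}{\mathsf{d}}
\newcommand{\tO}{\widetilde{O}}
\numberwithin{equation}{section}

\begin{document}

\title[Multipermutation solutions of arbitrary level]{Multipermutation solutions of the Yang-Baxter equation of arbitrary level: classification and enumeration}
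\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-degenerate, not necessarily involutive, solutions of the Yang-Baxter equation of any finite multipermutation level and with any number of orbits. They are quotients of explicit universal solutions, and the congruences are described by sequences of subgroups of abelian groups and twisted cocycles. For indecomposable solutions of level~$2$ this is the theorem of Jedli\v cka and Pilitowska. We then find the exact exponential growth rate of the number of indecomposable multipermutation solutions of size~$n$, all levels being counted together. This number is $q^{2n/q+o(n)}$, and $q^{n/q+o(n)}$ in the involutive case, where $q=3$ if $3$ divides~$n$ and $q$ is the least prime divisor of~$n$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation originated in statistical mechanics and quantum integrable systems, and it now links Hopf algebras, knot theory and group theory. As there is little hope of listing its linear solutions, Drinfeld \cite{Dr} proposed to begin with combinatorial ones. A \emph{set-theoretic solution} is a triple $(X,\sigma,\tau)$ such that the mapping $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ satisfies
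\begin{equation}\label{eq:braid}
(\id\times r)(r\times\id)(\id\times r)=(r\times\id)(\id\times r)(r\times\id).
\end{equation}
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_x$ are bijections, \emph{trivial} if they are all the identity, and \emph{involutive} if $r^2=\id$. Below, a \emph{solution} is a non-degenerate set-theoretic solution on a non-empty, possibly infinite, set. Its \emph{orbits} are those of the group $\langle\sigma_x,\tau_x:x\in X\rangle$, and it is \emph{indecomposable} if there is only one orbit.

Write $x\approx y$ if $\sigma_x=\sigma_y$ and $\tau_x=\tau_y$. The quotient by this relation is again a solution \cite{ESS,JPZ}, the \emph{retraction} $\Ret(X)$. If $|\Ret^k(X)|=1$ for some $k$, then $X$ is a \emph{multipermutation} solution and the least such $k$ is its \emph{level}.

Level~$2$ is well understood. Jedli\v cka and Pilitowska described the indecomposable involutive solutions of this level in \cite{JP23}, and found at least $2^{n/2}-1$ of them when the size $n$ is a power of~$2$. In \cite{JP25} they removed involutivity. They showed that the indecomposable solutions of level~$2$ are the quotients of one universal solution, and they described congruences by triples $(S,H,\Theta)$, where $S$ and $H$ are subgroups of abelian groups and $\Theta$ is a homomorphism. Together with Hora \cite{HJP}, they also obtained arbitrary solutions of level~$2$ as isotopes of simpler ones.

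For higher levels, the structure theorems known to us concern involutive solutions under a further hypothesis, such as an abelian permutation group \cite{CT}, a square-free size \cite{CO} or a permutation brace of order $p^3$ \cite{DW}. The constructions of Bachiller, Ced\'o and Jespers \cite{BCJ} and of Bachiller \cite{Ba} give all solutions with a prescribed permutation (skew) brace, but that brace has to be supplied first.

Our first result removes both hypotheses from the main theorem of \cite{JP25}: the level is arbitrary and the solution may be decomposable. The precise statements are Theorems \ref{th:universal} and~\ref{th:class}.

\begin{theorem}\label{th:A}
For every $k\geq1$ and every non-empty set $I$ there is an explicit solution $\U_k$ that maps onto each solution of level at most~$k$ with orbits indexed by~$I$. Once a point is chosen in each orbit, such a solution is described by a unique family of sequences $(H_j,\Theta_j)_{j\leq k}$, one for each orbit. Here $H_j$ is a subgroup of an abelian group $D_j$ built from the earlier terms, and $\Theta_j$ solves a linear system with values in $D_j/H_j$. Two families give isomorphic solutions if and only if an automorphism of $\U_k$ maps one of the associated congruences onto the other.
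\end{theorem}

Our second result counts these solutions. Let $\nu_2(n)$ be the number of isomorphism classes of indecomposable multipermutation solutions of size~$n$, and let $\nu_1(n)$ be the number of involutive ones. Logarithms are to the base~$2$.

\begin{theorem}\label{th:B}
For $n>1$, let $q=3$ if $3\mid n$, and let $q$ be the least prime divisor of $n$ otherwise. Then, for $\kappa\in\{1,2\}$,
\[
\log\nu_\kappa(n)=\kappa\,\frac{\log q}{q}\,n+O(n^{0.97}).
\]
Moreover, $\log\nu_\kappa(n)\sim\kappa n(\log q)/q$ as $n\to\infty$ through composite numbers. Both statements remain true if only the levels up to some $k\geq2$ are counted.
\end{theorem}

Thus the bound $2^{n/2}-1$ of \cite{JP23} has the correct exponent even when all levels are admitted. This does not follow from counting the parameters in Theorem~\ref{th:A}, which gives only $2^{n+o(n)}$ for powers of~$2$.

Several tools are not new. Solutions on coset spaces go back to \cite{BCJ,Ba}, and Lemma~\ref{lm:cover} is a variant of the covering theories of Eisermann \cite{Ei} and Rump \cite{Ru}. Lemma~\ref{lm:generate} is essentially due to Castelli and Trappeniers \cite{CT}. Free right nilpotent skew braces are, as we recall, constructed in the preprint \cite{JLPTV}, which we could not consult, so we claim no priority for the skew braces $B_k$ of Section~\ref{sec:univ}. The finite quotients of Section~\ref{sec:supp} are analogous to Dehornoy's \cite{De}, and random samples were used to count racks by Ashford and Riordan \cite{AR}.

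The paper is organized as follows. Section~\ref{sec:prel} recalls the groups attached to a solution. In Section~\ref{sec:cov} we show that a multipermutation solution is, in a canonical way, a tower of coverings. The universal solutions are built in Section~\ref{sec:univ} and their congruences are described in Section~\ref{sec:cong}, which ends with the exact count for level~$2$ and an example of level~$3$. Section~\ref{sec:supp} prepares the proof of Theorem~\ref{th:B}, which is given in Section~\ref{sec:enum}.

\section{Preliminaries}\label{sec:prel}

For a solution $X$ define mappings $\delta_u$ by
\begin{equation}\label{eq:delta}
\tau_y(x)=\sigma_u^{-1}\delta_u(x),\qquad\text{where }u=\sigma_x(y).
\end{equation}
The bijection $(x,y)\mapsto(x,\sigma_x(y))$ conjugates $r$ to $(x,u)\mapsto(u,\delta_u(x))$. The mapping $r$ is always bijective \cite{JP24}, so each $\delta_u$ is a permutation, and $X$ is involutive if and only if all $\delta_u$ are trivial. For any bijections $\sigma_x$ and any mappings $\tau_y,\delta_u$ related by \eqref{eq:delta}, the relation \eqref{eq:braid} is equivalent to
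\begin{equation}\label{eq:rel}
\sigma_x\sigma_y=\sigma_{\sigma_x(y)}\sigma_{\tau_y(x)},\qquad
\sigma_x\delta_y=\delta_{\sigma_x(y)}\sigma_x,\qquad
\delta_x\delta_y=\delta_{\delta_x(y)}\delta_x .
\end{equation}
This is seen by writing \eqref{eq:braid} in the coordinates $(x,\sigma_x(y),\sigma_x\sigma_y(z))$; see \cite{So,LV}. We may therefore specify solutions by $\sigma$ and $\delta$, and homomorphisms are the mappings that preserve these two operations. A \emph{congruence} is the kernel of a homomorphism onto a solution.

We use the \emph{structure skew brace} $B=B(X)$ of \cite{So,LYZ,GV}. It is a set with two group structures,
\[
(B,+)=\langle X\mid x+u=u+\delta_u(x)\rangle,\qquad
(B,\circ)=\langle X\mid x\circ y=\sigma_x(y)\circ\tau_y(x)\rangle .
\]
They are related by $a\circ b=a+\lambda_a(b)$, where $\lambda\colon(B,\circ)\to\Aut(B,+)$ is the homomorphism with $\lambda_x(y)=\sigma_x(y)$. The group $(B,+)$ need not be abelian. We denote a point of $X$ and its image in $B$ by the same letter.

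Let $\Gamma(X)=(B,+)\rtimes_\lambda(B,\circ)$, and let $A=A(X)$ be its normal subgroup $B\times\{0\}$. If we add pairs coordinatewise and put $\lambda_{(a,g)}=\lambda_g\times\lambda_g$, then the product in $\Gamma(X)$ is
\begin{equation}\label{eq:prod}
\gamma\gamma'=\gamma+\lambda_\gamma(\gamma').
\end{equation}
The words subgroup and coset refer to this product unless we say otherwise. It follows from \eqref{eq:prod} that
\begin{equation}\label{eq:conj}
\gamma\mu\gamma^{-1}=\lambda_\gamma(\mu)\qquad\text{if $\mu$ is additively central and $\lambda_\mu=\id$.}
\end{equation}
The group $\Gamma(X)$ is generated by the elements $\sg_x=(0,x)$ and $\dg_x=(-x,0)$, with defining relations of the form \eqref{eq:rel}. Hence it acts on $X$ by $\sg_x\mapsto\sigma_x$ and $\dg_x\mapsto\delta_x$. By \eqref{eq:delta} its orbits are those of the solution. In $B$ we have
\begin{equation}\label{eq:act}
\gamma x=a+\lambda_g(x)-a\qquad\text{for }\gamma=(a,g).
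\end{equation}
A homomorphism $X\to Y$ induces mappings $B(X)\to B(Y)$ and $\Gamma(X)\to\Gamma(Y)$ that preserve both operations. They are onto if $X\to Y$ is.

The \emph{depth} of $X$ is the least $k$ such that $\Ret^k(X)$ is trivial; it is called $\mathrm{mpl}'$ in \cite{CT}. The level equals the depth or exceeds it by one, and the two agree for indecomposable solutions. An epimorphism $X\to Y$ induces an epimorphism $\Ret(X)\to\Ret(Y)$, so passing to a quotient does not increase the depth. A solution is \emph{pointed} if one base point $e_i$, $i\in I$, is chosen in each orbit. We regard the set $I$ of orbits as a trivial solution and as a quotient of~$X$.

\section{Coverings}\label{sec:cov}

\begin{de}
An epimorphism of solutions $p\colon X\to Y$ is a \emph{covering} if $p(x)=p(x')$ implies $x\approx x'$.
\end{de}

In this case $\Ret(X)$ is a quotient of $Y$. Hence $X$ has depth at most $k$ if and only if there is a chain of coverings $X=Z_k\to\dots\to Z_0$ with $Z_0$ trivial.

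\begin{lemma}\label{lm:cover}
If $p\colon X\to Y$ is a covering, then $\Gamma(X)$ acts on $X$ through $\Gamma(Y)$. Conversely, let $X$ be a $\Gamma(Y)$-set with an equivariant surjection $p\colon X\to Y$. Then $\sigma_x=\sg_{p(x)}$ and $\delta_x=\dg_{p(x)}$ define a solution on $X$, and $p$ is a covering.
\end{lemma}

\begin{proof}
For a covering, $\delta_u(x)=\sigma_u\tau_{\sigma_x^{-1}(u)}(x)$ depends on $u$ only through $p(u)$. The defining relations of $\Gamma(Y)$ are the images of those of $\Gamma(X)$, which proves the first claim.

For the converse define $\tau$ by \eqref{eq:delta}. Then $p$ preserves $\sigma$, $\delta$ and $\tau$, so \eqref{eq:rel} follows from the relations of $\Gamma(Y)$. The mapping $\tau_y$ depends only on $p(y)$. On the fibre over $z\in Y$ it agrees with one element of $\Gamma(Y)$, so it maps this fibre bijectively onto the fibre over $\tau_{p(y)}(z)$. Hence $\tau_y$ is a bijection.
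\end{proof}

\begin{lemma}\label{lm:kernel}
Let $p\colon X\to Y$ be a covering, and let $M\leq(B(X),+)$ be generated by the differences $x-x'$ with $p(x)=p(x')$. The kernel of $\Gamma(X)\to\Gamma(Y)$ is $D=M\times M$. It acts trivially on $X$, it is additively central, and $\lambda_\mu=\id$ for $\mu\in D$. In particular $D$ is abelian, and conjugation by $\gamma$ sends $x-x'$ to $\gamma x-\gamma x'$ in either coordinate.
\end{lemma}

\begin{proof}
If $p(x)=p(x')$ then $\delta_x=\delta_{x'}$, so $x-x'$ is central in $(B(X),+)$. The presentation of $(B(Y),+)$ arises from that of $(B(X),+)$ by identifying all such pairs, so $M$ is the kernel of $B(X)\to B(Y)$. By Lemma~\ref{lm:cover}, $D$ acts trivially on $X$, whence $\lambda_\mu=\id$ for $\mu\in D$. The rest follows from \eqref{eq:prod}--\eqref{eq:act}.
\end{proof}

\begin{lemma}\label{lm:generate}
Let $X$ have finite depth. If $Q\subseteq X$ meets every orbit and is closed under the operations $\sigma^{\pm1}$ and $\delta^{\pm1}$, then $Q=X$.
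\end{lemma}

\begin{proof}
This is clear for trivial $X$. By induction on the depth, $Q$ maps onto $\Ret(X)$. So $Q$ is invariant under $\sigma_x^{\pm1}$ and $\delta_x^{\pm1}$ for all $x\in X$, and it is a union of orbits.
\end{proof}

Consider a chain of coverings $Y_k\to\dots\to Y_0$ with $Y_0$ trivial. Put $\Gamma(Y_{-1})=1$ and
\begin{equation}\label{eq:Dj}
D_j=\ker\bigl(\Gamma(Y_{j-1})\to\Gamma(Y_{j-2})\bigr),\qquad j\geq1.
\end{equation}
Then $D_1=\Gamma(Y_0)$ is free abelian, and the other $D_j$ are given by Lemma~\ref{lm:kernel}. The group $D_j$ acts on $Y_j$ and preserves the fibres over $Y_{j-1}$. We call the chain \emph{tight} if, for each $j\leq k$, the group $D_j$ is transitive on each of these fibres.

\begin{proposition}\label{prop:tight}
A solution $X$ of depth at most $k$ is the top of a tight chain of length $k$. The members of this chain are uniquely determined as quotients of $X$.
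\end{proposition}

\begin{proof}
Put $N_0=\Gamma(X)$ and $X_0=X/N_0=I$. Recursively, let $N_j$ be the kernel of $\Gamma(X)\to\Gamma(X_{j-1})$ and let $X_j=X/N_j$ be its set of orbits. This is a $\Gamma(X_{j-1})$-set that maps equivariantly onto $X_{j-1}$. By Lemma~\ref{lm:cover} it is a covering of $X_{j-1}$, and $X\to X_j$ is a homomorphism. The fibres of $X_j\to X_{j-1}$ are the orbits of $N_{j-1}/N_j=D_j$, so the chain is tight.

Let $X=Z_k\to\dots\to Z_0$ be any chain of coverings with $Z_0$ trivial. Then $X\to Z_0$ factors through $X_0$. If $X\to Z_{j-1}$ factors through $X_{j-1}$, then $N_j$ maps trivially to $\Gamma(Z_{j-1})$. So it acts trivially on $Z_j$, and $X\to Z_j$ factors through $X_j$. Hence $X_k=X$.

Now let the chain $(Z_j)$ be tight, and let $N_j'$ be the kernel of $\Gamma(X)\to\Gamma(Z_{j-1})$. This group acts trivially on $Z_j$. For $j<k$ it contains $N'_{j+1}$ and is transitive on the fibres of $Z_{j+1}\to Z_j$. By downward induction, $Z_j=X/N_j'$ for all $j$. By upward induction, $N_j'=N_j$ and $Z_j=X_j$.
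\end{proof}

\section{Universal solutions}\label{sec:univ}

Fix a non-empty set $I$. We define skew braces $B_k$ with distinguished elements $x_i$, $i\in I$, starting from $B_0=0$. Let $F_k$ be the free group, written additively, on symbols $[g,i]$ with $g\in B_k$ and $i\in I$. Let $R_k$ be the kernel of the homomorphism $F_k\to(B_k,+)$ given by $[g,i]\mapsto\lambda_g(x_i)$. Put
\[
(B_{k+1},+)=F_k/[F_k,R_k],\qquad x_i=[0,i],\qquad \lambda_a([g,i])=[\bar a\circ g,i],
\]
where $\bar a$ is the image of $a\in B_{k+1}$ in $B_k$. Finally, let $\U_k=B_k\times B_k\times I$. For $u=(a,g,i)\in\U_k$ put $\pi(u)=a+\lambda_g(x_i)-a$ and
\[
\sigma_u((a',g',i'))=(\lambda_{\pi(u)}(a'),\ \pi(u)\circ g',\ i'),\qquad
\delta_u((a',g',i'))=(-\pi(u)+a',\ g',\ i').
\]

\begin{theorem}\label{th:universal}
These formulas define a solution $\U_k$ of depth at most $k$, with base points $e_i=(0,0,i)$ and with $B(\U_k)=B_{k+1}$. If $X$ has depth at most $k$ and $y_i\in X$ for $i\in I$, then there is a unique homomorphism $\U_k\to X$ with $e_i\mapsto y_i$. It is onto if the points $y_i$ meet all orbits.
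\end{theorem}

\begin{proof}
For $k=0$ we have the trivial solution on $I$, and $B_1$ is free abelian on $I$, so everything is clear. Let $k\geq1$ and assume that $B(\U_{k-1})=B_k$, with $e_i$ corresponding to $x_i$. Then $\U_k=\Gamma(\U_{k-1})\times I$ is a $\Gamma(\U_{k-1})$-set which maps onto $\U_{k-1}$ by $(\gamma,i)\mapsto\gamma e_i$. By \eqref{eq:act}, the solution given by Lemma~\ref{lm:cover} is the one displayed above. Its orbits are indexed by~$I$.

Map $F_k$ to $(B(\U_k),+)$ by $[g,i]\mapsto(0,g,i)$. The composition with $B(\U_k)\to B_k$ is the homomorphism that defines $R_k$. It is onto, because the elements $\lambda_g(x_i)=[\bar g,i]$ generate $(B_k,+)$. By Lemma~\ref{lm:kernel} the image of $R_k$ is central, so we get a homomorphism $F_k/[F_k,R_k]\to(B(\U_k),+)$. In the other direction, send $(a,g,i)$ to $f+[g,i]-f$, where $f\in F_k$ is any preimage of $a$. This does not depend on $f$ and respects the relations $x+u=u+\delta_u(x)$. By \eqref{eq:act} the two homomorphisms are mutually inverse. Since $\lambda_a$ sends the generator $(0,g,i)$ to $(0,\bar a\circ g,i)$, we obtain $B(\U_k)=B_{k+1}$.

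Let $X\to Z$ be a covering with $Z$ of depth at most $k-1$. By induction there is a homomorphism $\U_{k-1}\to Z$ that sends $e_i$ to the image of $y_i$. Through it $\Gamma(\U_{k-1})$ acts on $X$, and $(\gamma,i)\mapsto\gamma y_i$ preserves $\sigma$ and $\delta$. Uniqueness and surjectivity follow from Lemma~\ref{lm:generate}.
\end{proof}

\begin{corollary}\label{cor:aut}
If $(e_i')_{i\in I}$ is another system of base points of $\U_k$, then there is a unique automorphism with $e_i\mapsto e_i'$. In particular, $\Aut(\U_k)$ is regular when $|I|=1$.
\end{corollary}

\begin{proof}
The endomorphism $\varphi$ with $\varphi(e_i)=e_i'$ is onto and permutes the orbits. Choose $v_i$ with $\varphi(v_i)=e_i$. These points meet all orbits, so the endomorphism $\psi$ with $\psi(e_i)=v_i$ is onto. By uniqueness $\varphi\psi=\id$, so both mappings are bijective.
\end{proof}

\section{Congruences}\label{sec:cong}

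\begin{de}\label{de:adm}
We define \emph{admissible sequences} $(H_{j,i},\Theta_{j,i})_{1\leq j\leq k,\,i\in I}$ together with subgroups $K_{j,i}\leq\Gamma(Y_{j-1})$ and pointed solutions $Y_j$. Start with $Y_0=I$ and $K_{0,i}=1$. Suppose that $Y_{j-1}$ has been constructed, and let $D_j$ be the abelian group \eqref{eq:Dj}. Fix once and for all a set-theoretic section $t$ of $\Gamma(Y_{j-1})\to\Gamma(Y_{j-2})$ with $t(1)=1$. Put $\omega(u,v)=t(u)t(v)t(uv)^{-1}\in D_j$. For each $i\in I$ choose
\begin{enumerate}
\item a subgroup $H=H_{j,i}$ of $D_j$ that is invariant under conjugation by $K_{j-1,i}$, and
\item a mapping $\Theta=\Theta_{j,i}\colon K_{j-1,i}\to D_j/H$ such that, for all $u,v\in K_{j-1,i}$,
\begin{equation}\label{eq:cocycle}
\Theta(uv)=\Theta(u)+u\cdot\Theta(v)+(\omega(u,v)+H).
\end{equation}
\end{enumerate}
Put $K_{j,i}=\{\mu\,t(u):u\in K_{j-1,i},\ \mu\in\Theta(u)\}$. Let $Y_j$ be the disjoint union of the coset spaces $\Gamma(Y_{j-1})/K_{j,i}$, pointed by the trivial cosets, with
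\[
\sigma_{\gamma K_{j,i}}=\sg_{\gamma e_i},\qquad \delta_{\gamma K_{j,i}}=\dg_{\gamma e_i},
\]
where $e_i$ is the base point of $Y_{j-1}$.
\end{de}

\begin{theorem}\label{th:class}
Let $k\geq1$.
\begin{enumerate}
\item Assigning $Y_k$ to an admissible sequence of length $k$ is a bijection onto the isomorphism classes of pointed solutions of depth at most $k$ with orbits indexed by $I$.
\item The $i$-th orbit of $Y_k$ has size $\prod_j[D_j:H_{j,i}]$. The depth is exactly $k$ if and only if $H_{k,i}\neq D_k$ for some $i$. The solution is involutive if and only if $A(Y_{k-1})\leq K_{k,i}$ for all $i$.
\item The admissible sequences correspond bijectively to the congruences of $\U_k$ that do not identify points of different orbits, and so to all congruences if $|I|=1$. Here $(\gamma,i)\asymp(\gamma',i)$ if and only if the image of $\gamma^{-1}\gamma'$ in $\Gamma(Y_{k-1})$ lies in $K_{k,i}$.
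\item Two sequences give isomorphic unpointed solutions if and only if their congruences lie in one orbit of $\Aut(\U_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The stabilizer $\Pi_{j,i}$ of $e_i\in Y_{j-1}$ in $\Gamma(Y_{j-1})$ is the preimage of $K_{j-1,i}$. It is thus an extension of $D_j$ by $K_{j-1,i}$, with
\[
\mu\,t(u)\cdot\mu'\,t(v)=(\mu+u\cdot\mu'+\omega(u,v))\,t(uv).
\]
Hence the pairs $(H,\Theta)$ correspond bijectively to the subgroups $K\leq\Pi_{j,i}$ with $D_jK=\Pi_{j,i}$. Indeed, $H=K\cap D_j$, and \eqref{eq:cocycle} says that $u\mapsto\Theta(u)t(u)$ is a homomorphism into $\Pi_{j,i}/H$.

By Lemma~\ref{lm:cover}, a pointed covering of $Y_{j-1}$ with one orbit over each orbit is the same thing as a family of subgroups $K_{j,i}\leq\Pi_{j,i}$. The normal subgroup $D_j$ is transitive on all fibres exactly when $D_jK_{j,i}=\Pi_{j,i}$ for all $i$. So admissible sequences produce exactly the pointed tight chains, and every solution in (1) occurs by Proposition~\ref{prop:tight}.

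By the same proposition, a pointed isomorphism $Y_k\to Y_k'$ induces pointed isomorphisms $Y_j\to Y_j'$. Suppose that the two sequences agree up to $j-1$ and that the induced mapping of $Y_{j-1}$ is the identity. Then $Y_j\to Y_j'$ is $\Gamma(Y_{j-1})$-equivariant and preserves base points. Hence $K_{j,i}=K'_{j,i}$ for all $i$, and this mapping is the identity too. This proves (1).

The fibres over the $i$-th orbit of $Y_{j-1}$ have size $[\Pi_{j,i}:K_{j,i}]=[D_j:H_{j,i}]$. By Proposition~\ref{prop:tight} and its proof, the depth is less than $k$ if and only if $Y_k\to Y_{k-1}$ is bijective. Involutivity means that the normal subgroup $A(Y_{k-1})$ acts trivially on $Y_k$. This proves (2).

By Theorem~\ref{th:universal}, a pointed solution as in (1) is the image of a unique pointed homomorphism from $\U_k$, namely $(\gamma,i)\mapsto\gamma e_i$. This gives (3).

For (4), let $\Phi,\Phi'$ be the two projections and let $f\colon Y_k\to Y_k'$ be an isomorphism. Choose $e_i'\in\U_k$ with $\Phi'(e_i')=f\Phi(e_i)$. The automorphism $\varphi$ with $\varphi(e_i)=e_i'$ given by Corollary~\ref{cor:aut} satisfies $\Phi'\varphi=f\Phi$, so it maps $\ker\Phi$ onto $\ker\Phi'$. The converse is clear.
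\end{proof}

\begin{remark}\label{rem:inv}
For involutive solutions the subgroup $A$ acts trivially and can be dropped. Everything above then holds, with the same proofs, for $(B,\circ)$ in place of $\Gamma$. In this version $B_{k+1}$ is the free abelian group on $\U_k=B_k\times I$. For $j\geq2$, the group $D_j$ is the kernel of the mapping between the free abelian groups on $Y_{j-1}$ and $Y_{j-2}$.
\end{remark}

For $|I|=1$ and $k=2$ we recover the triples of \cite[Theorem 7.2]{JP25}, and we can count them. Let $b_r(h)$ be the number of subgroups of index $h$ in $\Z^r$.

\begin{corollary}\label{cor:level2}
The numbers of all, and of involutive, indecomposable solutions of size $n$ and level at most $2$ are respectively
\[
\sum_{muh=n}u\,h^2\,b_{2m-2}(h)\qquad\text{and}\qquad\sum_{mh=n}h\,b_{m-1}(h).
\]
\end{corollary}

\begin{proof}
The automorphism groups of these solutions are regular \cite[Section 4]{JP25}, so we may count pointed solutions. We have $D_1=\Z\sg\oplus\Z\dg$ and $Y_1=D_1/S$, where $S=H_1=K_1$. If $Y_1$ has size $mu$ and $\dg$ has $m$ cycles on it, then $S=\langle m\sg+c\dg,\,u\dg\rangle$ with $0\leq c<u$.

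The relations $x+y=y+\dg x$ of $(B(Y_1),+)$ give $x=\dg x$ when $y=x$. So this group is free abelian on the $m$ cycles, and $D_2\cong\Z^{2m-2}$. The stabilizer $\Pi_2$ acts trivially on $Y_1$. By \eqref{eq:act} and \eqref{eq:prod} its product is the addition, so it is abelian. As $S\cong\Z^2$ is free, we may choose $t$ so that $\omega$ vanishes on $S$. Then $H$ is any subgroup of $D_2$ and $\Theta\colon S\to D_2/H$ is any homomorphism. This gives the first sum. In the involutive case $S=m\Z$ and $D_2\cong\Z^{m-1}$.
\end{proof}

For $n=4$ the two sums are $19$ and $3$, as in \cite{JP25}. The next example goes beyond level~$2$.

\begin{example}
We find the indecomposable involutive solutions of size $8$ and level $3$, using Remark~\ref{rem:inv}. All three indices $[D_j:H_j]$ equal $2$. Let $Y_1=\{y,y'\}$, with base point $y$. The subgroup $K_2$ of $B(Y_1)=\Z y\oplus\Z y'$ is $\langle2y,2y'\rangle$ or $\langle y+y',4y\rangle$. In both cases $Y_2$ is the quotient brace $C=\{0,z,y,y'\}$, where $z=y-y'$, and $\sigma_c(c')=\lambda_c(y)\circ c'$.

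The stabilizer $\Pi_3$ is the lattice of all $v\in\Z^C$ with $(v_0+v_z)y+(v_y+v_{y'})y'\in K_2$. It has $D_3=\langle[0]-[z],[y]-[y']\rangle$ as a direct summand. So $K_3$ is the kernel of one of the $12$ homomorphisms $\phi\colon\Pi_3\to\Z_2$ that are non-zero on $D_3$.

The automorphisms of $Y_2$ are the mappings $c'\mapsto c\circ\lambda_c(c')$. Hence a change of base point acts on $\Pi_3$ by some $\lambda_c$, that is, trivially or by exchanging $[y]$ and $[y']$. For the first choice of $K_2$ the number $v_y+v_{y'}$ is always even, so the exchange fixes all twelve $\phi$. For the second choice it fixes only the four with $\phi([y]-[y'])=0$. There are thus $12+8=20$ solutions, and four of them have an intransitive automorphism group. Corollary~\ref{cor:level2} gives $19$ more of level at most~$2$. The total of $39$ agrees with the computer search in \cite{AMV}.
\end{example}

\section{Finite quotients and supports}\label{sec:supp}

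From now on $n$ is fixed, and all solutions are pointed indecomposable multipermutation solutions whose size divides $n$. The fibres of a covering then have a common size, its \emph{degree}. We treat two cases at once. In the general case $\kappa=2$. In the involutive case $\kappa=1$, and we take $\Gamma=B$ and $A=1$ as in Remark~\ref{rem:inv}. Thus $\Gamma=B^\kappa$ as a set. We write $\gen(G)$ for the least number of generators of a group $G$, and we often use the bound $\gen(G)\leq\gen(G')+\log[G:G']$ for $G'\leq G$.

\begin{lemma}\label{lm:exp}
For every $b\in B(Y)$, the elements $(|Y|b,0)$ and $(0,|Y|b)$ act trivially on $Y$.
\end{lemma}

\begin{proof}
Let $Y\to Z$ be a covering of degree $h>1$, and assume the claim for $Z$. Let $Q$ be the set of $c\in B(Z)$ such that $(c,0)$ and $(0,c)$ act trivially on $Z$. By \eqref{eq:act} such a $c$ is additively central and $\lambda_c=\id$. By \eqref{eq:prod} and \eqref{eq:conj}, $Q\times Q$ is an abelian normal subgroup of $\Gamma(Z)$, and its product is the addition. Its orbits on $Y$ have a common size, which divides $h$ because they partition each fibre. A transitive abelian group is regular, so $hQ\times hQ$ acts trivially on $Y$. The claim follows since $|Z|c\in Q$ for all $c\in B(Z)$.
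\end{proof}

Let $J\leq(B(Y),+)$ be generated by all $nb$. By the lemma, $J^\kappa$ is normal for both operations, with the same cosets. It acts trivially on $Y$, and also on each covering of $Y$ under consideration, since the corresponding group of the covering maps onto it. \emph{From now on $\Gamma=\Gamma(Y)$ and $A$ denote the quotients modulo $J^\kappa$.} We write $\Pi=\Pi(Y)$ for the stabilizer of the base point $e$.

A chain of coverings $Y=Y_k\to\dots\to Y_0$ of degrees greater than $1$, with $|Y_0|=1$, has length $k\leq\log n$. It gives a series $\Gamma=N_0\geq\dots\geq N_{k+1}=1$, where $N_j$ is the kernel of $\Gamma\to\Gamma(Y_{j-1})$. The group $N_j$ acts trivially on $Y_j$. By Lemma~\ref{lm:kernel}, the \emph{layer} $N_j/N_{j+1}$ is abelian. It is generated by $\kappa(|Y_j|-|Y_{j-1}|)$ differences if $j\geq1$, and by $\kappa$ elements if $j=0$. So $\Gamma$ is a finite soluble group, and
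\begin{equation}\label{eq:rank}
\gen(E)\leq\kappa|Y|\qquad\text{for every }E\leq\Gamma.
\end{equation}

The \emph{generators at} $x\in Y$ are the $\kappa$ elements of $\Gamma$ with one coordinate equal to $x$ and any other equal to $0$. For $W\subseteq Y$, let $\Gamma_W$ be the additive subgroup spanned by the generators at points of $W$. Call $W$ \emph{closed} if it is $A$-invariant. In that case $\Gamma_W$ is additively normal and $\lambda_\gamma(\Gamma_W)=\Gamma_{\gamma W}$, by \eqref{eq:act}.

\begin{lemma}\label{lm:support}
Let $E\leq\Gamma$ and let $W$ be closed.
\begin{enumerate}
\item $|\Gamma_W|\leq n^{\kappa|W|}$.
\item Suppose that $E$ leaves $W$ invariant. Then $E_W=E\cap\Gamma_W$ is a subgroup. Two elements of $E$ are additively congruent modulo $\Gamma_W$ if and only if they lie in one left coset of $E_W$. In particular $|E_W|\geq|\Gamma_W|/[\Gamma:E]$. If $g\in\Gamma_W$, then $g^{-1}E_Wg\subseteq\Gamma_{g^{-1}W}$.
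\item There is a set $R\subseteq Y$ with $|R|\leq2\log[\Gamma:E]$ and $\Gamma=E\,\Gamma_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Dietzmann's argument. Order $W$. The relation $x+u=u+\delta_u(x)$ shows that a lexicographically least word of a given length representing a given element is sorted. Each letter has additive order dividing $n$.

(2) By \eqref{eq:prod} we have $\gamma^{-1}\gamma'=\lambda_\gamma^{-1}(-\gamma+\gamma')$ and $g^{-1}\gamma g=\lambda_g^{-1}(-g+\gamma+\lambda_\gamma(g))$. Moreover $\lambda_\gamma(\Gamma_W)=\Gamma_W$ for $\gamma\in E$. All claims follow.

(3) Let $i_j$ be the index of the image of $E\cap N_j$ in the $j$-th layer, so that $\prod i_j=[\Gamma:E]$. Modulo that image, the layer is generated by at most $\log i_j$ of its generators, and each of these involves at most two points. Let $R$ consist of lifts to $Y$ of all these points. If $g\in N_j+\Gamma_R$, then some $\gamma\in E\cap N_j$ satisfies $\gamma+g\in N_{j+1}+\Gamma_R$. By Lemma~\ref{lm:kernel}, $\gamma g\equiv\gamma+g$ modulo $N_{j+1}$. Descending the series, we find for each $g\in\Gamma$ some $\gamma\in E$ with $\gamma g\in\Gamma_R$.
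\end{proof}

\begin{lemma}\label{lm:glue}
Let $E\leq\Gamma$ leave closed sets $W_1,\dots,W_\ell$ invariant, and let $T$ be the complement of their union. If $P_i\leq E_{W_i}$ and $|P_i|\geq2^{-u}|\Gamma_{W_i}|$ for all $i$, then $P=\langle P_1,\dots,P_\ell\rangle$ has index at most $2^{\ell u}n^{\kappa|T|}$ in $\Gamma$.
\end{lemma}

\begin{proof}
Let $U_i=W_1\cup\dots\cup W_i$ and $U_0=\emptyset$. The additive homomorphism $\Gamma_{W_i}\to\Gamma_{U_i}/\Gamma_{U_{i-1}}$ is onto, so $P_i$ meets a proportion at least $2^{-u}$ of the classes. By Lemma~\ref{lm:support}(2),
\[
[P_{U_i}:P_{U_{i-1}}]\geq2^{-u}\,|\Gamma_{U_i}|/|\Gamma_{U_{i-1}}|.
\]
Multiply these inequalities and use $|\Gamma|\leq|\Gamma_{U_\ell}|\,|\Gamma_T|$.
\end{proof}

\begin{lemma}\label{lm:orbits}
Let $E\leq\Gamma$ leave a closed set $W$ invariant, and let $\Gamma=E\,\Gamma_W$. If $E_W$ has $m$ orbits on $Y$, then $\gen(E)\leq\kappa m+\log|\Gamma_W|$.
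\end{lemma}

\begin{proof}
By \eqref{eq:prod}, every additive class modulo $\Gamma_W$ meets $E$. Choose one point in each orbit of $E_W$. For each generator at a chosen point, choose an element of $E$ congruent to it. Let $P$ be generated by $E_W$ and these $\kappa m$ elements, and let $\bar P$ be its image in $\Gamma/\Gamma_W$.

For $\gamma\in P$, the set $\bar P$ is invariant under $v\mapsto\gamma+\lambda_\gamma(v)$. If $\gamma\in E_W$, then by \eqref{eq:act} this mapping sends the class of a generator at $x$ to the class of the corresponding generator at $\gamma x$. So $\bar P$ contains the classes of all generators. Each $\lambda_\gamma$ permutes the generators, so $\bar P$ contains the class of $\gamma+\xi$ for every $\gamma\in P$ and every generator $\xi$. Hence $\bar P=\Gamma/\Gamma_W$, and $P=E$ by Lemma~\ref{lm:support}(2).
\end{proof}

Finally we need some facts on a maximal subgroup $K$, of index $h$, of a finite soluble group $\Pi$; see \cite[Chapter A, \S\S15--16]{DH}. The set $\Pi/K$ can be identified with an elementary abelian chief factor $V$ of $\Pi$, so that $\gamma$ acts by $v\mapsto\gamma\cdot v+\psi(\gamma)$. Here $\psi$ is a $1$-cocycle and $K=\psi^{-1}(0)$. The centralizer $\Pi'$ of $V$ has index at most $h^{\log h}$ in $\Pi$. The restriction of $\psi$ to $\Pi'$ is an equivariant epimorphism onto $V$, whose kernel is the core of $K$. Maximal subgroups with the same core are conjugate. Also, a finite soluble group $G$ has fewer than $|G|$ maximal subgroups, by a theorem of Wall \cite{Wa}.

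\begin{lemma}\label{lm:max}
Let $\Pi$ be a finite soluble group.
\begin{enumerate}
\item There are at most $\log|\Pi|$ possibilities for the module $V$, and at most $h^{\gen(\Pi)}\log|\Pi|$ maximal subgroups of index $h$.
\item Let $f$ be a non-zero linear functional on $V$. The homomorphism $\chi=f\psi|_{\Pi'}$ determines $K$ up to conjugacy, and so up to $h$ possibilities.
\item There are at most $|\Pi|^t$ subgroups of index at most $2^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use the Jordan--H\"older theorem, and the fact that a cocycle is determined by its values on generators. For (2), the core of $\ker\chi$ in $\Pi$ is the core of $K$, because $V$ is irreducible. For (3), each such subgroup is reached by passing at most $t$ times to a maximal subgroup.
\end{proof}

\section{Enumeration}\label{sec:enum}

A \emph{step} over $Y$ is a maximal subgroup $K$ of $\Pi(Y)$ such that $|Y|\cdot[\Pi:K]$ divides $n$, or the corresponding covering $\Gamma/K\to Y$. Every solution is reached from the one-point solution by a chain of steps. Indeed, if a covering $X\to Y$ corresponds to $K_0<\Pi$, and $K\geq K_0$ is maximal, then $X\to\Gamma/K$ is again a covering.

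We shall divide the steps into two kinds. There are so few steps of the first kind that they can be ignored. A step of the second kind, of degree $h$, divides our bound \eqref{eq:rank} for the number of generators by $h$ at all later stages.

Assume that $n$ is large and put $\beta=n^{1/32}$. The notation $\tO(\cdot)$ hides a factor bounded by an absolute power of $\log n$. Let $\rho(Y)$ be the number of orbits of $A\Pi$ on $Y$. We call $Y$ \emph{wide} if $\rho(Y)\geq n/\beta^2$.

\begin{lemma}\label{lm:narrow}
If $Y$ is not wide, then $\gen(\Pi)=\tO(n/\beta)$.
\end{lemma}

\begin{proof}
Let $D'$ be the image of $\Pi\cap N_j$ in the layer $D=N_j/N_{j+1}$. Lifts of $\Pi$-module generators of all the groups $D'$ generate $\Pi$, so it suffices to find $\tO(n/\beta)$ such generators for each $j$. This is clear if $|Y_j|\leq n/\beta$. Otherwise the orbits of $N_j$ on $Y$ have size at most $\beta$, and so $[D:D']\leq\beta$.

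The kernel of $Y_j\to Y_{j-1}$ is generated, as an $A\Pi$-invariant equivalence, by at most $\rho(Y)(1+\log n)$ pairs. Indeed, each new pair either merges two orbits of the quotient set or at least halves the size of one. By Lemma~\ref{lm:kernel}, and since $A$ centralizes $D$, the corresponding differences generate $D$ as a $\Pi$-module. Thus $D$ has $\tO(n/\beta^2)$ module generators $\xi$, each with at most $n^2$ conjugates.

The stabilizer of $\xi+D'$ has index at most $\beta$ in $\Pi$. It is generated by the stabilizer of $\xi$ and at most $2\log n$ further elements $g$. Let $D''\leq D'$ be the submodule generated by all the resulting elements $\xi-g\cdot\xi$; there are $\tO(n/\beta^2)$ of them. Each class $\xi+D''$ has at most $\beta$ conjugates. So the abelian group $D/D''$ has $\tO(n/\beta)$ generators, and hence so has $D'/D''$.
\end{proof}

\begin{lemma}\label{lm:wide}
If $Y$ is wide, then there are a subgroup $E\leq\Pi$ and an $AE$-invariant set $W\subseteq Y$ with the following properties.
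\begin{enumerate}
\item $\log[\Gamma:E]=\tO(\beta^2)$, and all orbits of $AE$ have size at most $2\beta^2$.
\item $|W|\leq6|Y|/\beta^4$.
\item Every set $\Omega\subseteq\Gamma$ with $|\Omega|\geq|\Gamma|/\beta^3$ contains $\ell=\tO(\beta^6)$ elements $g_i$ such that the sets $g_i^{-1}W$ cover all but at most $12n/\beta$ points of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
At least half of the orbits of $A\Pi$ have size at most $2\beta^2$. Their union $Q$ has at least $|Y|/(2\beta^2)$ points. A random choice gives $\tO(\beta^2)$ translates $gQ$ that cover $Y$. The intersection $E$ of $\Pi$ with the corresponding groups $g\Pi g^{-1}$ satisfies (1).

Put $\varepsilon=\beta^{-6}$, and include each point of $Y$ in a set $W_0$ independently with probability $\varepsilon$. Let $\zeta=1_{W_0}-\varepsilon$ and
\[
c(x,x')=\frac1{|\Gamma|}\sum_{g\in\Gamma}\zeta(gx)\zeta(gx').
\]
For $x\neq x'$ this is the mean of $\zeta(y)\zeta(y')$ over an orbit of at least $|Y|$ ordered pairs. Products belonging to different unordered pairs are orthogonal, so $c(x,x')^2$ has expectation at most $2/|Y|$. Also $c(x,x)^2\leq1$. By Markov's inequality we can fix $W_0$ with $|W_0|\leq3\varepsilon|Y|$ and $\sum_{x,x'}c(x,x')^2\leq9|Y|$. The set $W=AE\,W_0$ satisfies (2).

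Given $\Omega$, let $T$ be the set of points $x$ such that $gx\in W_0$ for fewer than $\varepsilon|\Omega|/2$ elements $g\in\Omega$. The function $F(g)=\sum_{x\in T}\zeta(gx)$ has mean at most $-\varepsilon|T|/2$ on $\Omega$. By the Cauchy--Schwarz inequality,
\[
\frac{\varepsilon^2|T|^2}{4\beta^3}\leq\frac1{|\Gamma|}\sum_{g\in\Gamma}F(g)^2=\sum_{x,x'\in T}c(x,x')\leq3|T|\sqrt n.
\]
So $|T|\leq12\beta^{15}\sqrt n=12n/\beta$. Choose $\ell=\lceil2\varepsilon^{-1}\log n\rceil$ random elements $g_i\in\Omega$. A point outside $T$ is missed by all the sets $g_i^{-1}W_0$ with probability at most $(1-\varepsilon/2)^\ell<1/n$. This proves (3).
\end{proof}

For each wide $Y$ we fix such a subgroup $E=E(Y)$ and such a set $W=W(Y)$.

\begin{de}
A step $K$ over a wide solution $Y$ is \emph{mixing} if the following holds for every subgroup $\Lambda\leq E_W$ of index at most $2^{\beta^3}$: for all but at most $|Y|/\beta$ points $y\in Y$, the stabilizer of $y$ in $\Lambda$ is transitive on the fibre of $\Gamma/K\to Y$ over $y$. All other steps, including all steps over a solution that is not wide, are \emph{rare}.
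\end{de}

\begin{proposition}\label{prop:rare}
There are at most $2^{\tO(n/\beta)}$ rare steps over any solution $Y$.
\end{proposition}

\begin{proof}
If $Y$ is not wide, apply Lemmas \ref{lm:max}(1) and~\ref{lm:narrow}. So let $Y$ be wide and let $K$ be a rare step, witnessed by a subgroup $\Lambda$. Its degree satisfies $h\leq n/|Y|\leq\beta^2$. Let $V$, $\psi$ and $\Pi'$ be as in Lemma~\ref{lm:max}. We shall find a subgroup $P\leq\Pi'$, of small index and with a short description, on which one of the homomorphisms $\chi$ vanishes.

For more than $|\Gamma|/\beta$ elements $g$, the stabilizer of $ge$ in $\Lambda$ is intransitive on the fibre over $ge$. For such $g$ the group $g^{-1}\Lambda g\cap\Pi$ is intransitive on $\Pi/K$, so $\psi(g^{-1}\Lambda g\cap\Pi')$ is a proper subspace of $V$. There are fewer than $h$ non-zero functionals on $V$. Hence, for one of the homomorphisms $\chi=f\psi|_{\Pi'}$, the set
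\[
\Omega=\{g\in\Gamma:\chi\text{ vanishes on }g^{-1}\Lambda g\cap\Pi'\}
\]
has at least $|\Gamma|/\beta^3$ elements. Choose $g_1,\dots,g_\ell\in\Omega$ by Lemma~\ref{lm:wide}(3).

We may replace $g_i$ by $\gamma g_i$ for any $\gamma\in E\cap g_i\Pi'g_i^{-1}$. This does not change $g_i^{-1}W$, and the new element is in $\Omega$ because $\Omega\Pi'=\Omega$. The subgroup $E\cap g_i\Pi'g_i^{-1}$ has index $2^{\tO(\beta^2)}$ in $\Gamma$. By Lemmas \ref{lm:support}(3) and~\ref{lm:wide}(1), we may therefore assume that $g_i\in\Gamma_{R_i}$, where $R_i$ is an $AE$-invariant set of size $\tO(\beta^4)$. Put
\[
W_i=g_i^{-1}(W\cup R_i),\qquad E'=\Pi'\cap\bigcap_{i=1}^{\ell}g_i^{-1}Eg_i,\qquad P_i=E'\cap g_i^{-1}\Lambda g_i .
\]
The group $E'$ leaves each $W_i$ invariant, and $\log[\Gamma:E']=\tO(\beta^8)$. By Lemma~\ref{lm:support} we have $P_i\leq E'_{W_i}$ and
\[
|P_i|\geq\frac{|\Lambda|}{[\Gamma:E']}\geq\frac{|\Gamma_W|}{2^{\beta^3}[\Gamma:E][\Gamma:E']},\qquad |\Gamma_{W_i}|\leq|\Gamma_W|\,n^{\kappa|R_i|}.
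\]
So Lemma~\ref{lm:glue} applies with $u=\tO(\beta^8)$. The group $P=\langle P_1,\dots,P_\ell\rangle$ satisfies
\[
\log[\Gamma:P]=\tO(\beta^{14}+n/\beta)=\tO(n/\beta),
\]
and $\chi$ vanishes on $P$.

It remains to count the choices. By Lemmas \ref{lm:max}(3), \ref{lm:support}(1) and~\ref{lm:wide}(2), there are at most $|E_W|^{\beta^3}=2^{\tO(n/\beta)}$ choices of $\Lambda$. There are at most $\log|\Pi|$ choices of $V$, which determines $\Pi'$. There are $2^{\tO(\beta^{10})}$ choices of the sets $R_i$ and the elements $g_i\in\Gamma_{R_i}$. These data determine $P$. At most $[\Pi':P]$ homomorphisms from $\Pi'$ to a given group of prime order vanish on $P$. Finally, $\chi$ leaves at most $h$ choices of $K$, by Lemma~\ref{lm:max}(2).
\end{proof}

\begin{proposition}\label{prop:mixing}
Let $Y=Y_k\to\dots\to Y_0$ be a chain of steps, and let $s$ be the product of the degrees of its mixing steps. Then
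\[
\gen(\Pi(Y))\leq\kappa|Y|/s+\tO(n/\beta).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:narrow} we may assume that $Y$ is wide. Let $\mathcal M$ be the set of $j$ such that $Y_j\to Y_{j-1}$ is mixing. Let $E^*$ be the intersection of $E(Y)$ with the preimages in $\Gamma=\Gamma(Y)$ of the groups $E(Y_{j-1})$, $j\in\mathcal M$. Then $E^*\leq\Pi$ and $\log[\Gamma:E^*]=\tO(\beta^2)$, and the orbits of $AE^*$ have size at most $2\beta^2$.

For $j\in\mathcal M$ let $W_j\subseteq Y$ be the preimage of $W(Y_{j-1})$. It is $AE^*$-invariant and has at most $6n/\beta^4$ points. By Lemma~\ref{lm:support}(3) there is an $AE^*$-invariant set $W^*$ of size $\tO(n/\beta^4)$ that contains all $W_j$ and satisfies $\Gamma=E^*\,\Gamma_{W^*}$. Put $\Lambda=E^*_{W^*}$.

Let $j\in\mathcal M$. By Lemma~\ref{lm:support}(2), the subgroup $E^*_{W_j}$ of $\Lambda$ occupies a proportion at least $1/[\Gamma:E^*]$ of $\Gamma_{W_j}$. The additive group $\Gamma_{W_j}$ maps homomorphically onto $\Gamma(Y_{j-1})_{W(Y_{j-1})}$. Hence the image of $E^*_{W_j}$ is a subgroup of $E(Y_{j-1})_{W(Y_{j-1})}$ of index at most $[\Gamma:E^*]$, and this is at most $2^{\beta^3}$ for large $n$. As the step is mixing, the stabilizer in $\Lambda$ of a point of $Y_{j-1}$ is transitive on the fibre of $Y_j$ over it, except for a proportion at most $1/\beta$ of the points.

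Consequently, all but at most $k|Y|/\beta$ points $x\in Y$ have no exceptional image in any $Y_{j-1}$, $j\in\mathcal M$. Let $x_j$ be the image of such a point in $Y_j$. The ratio $|\Lambda x_j|/|\Lambda x_{j-1}|$ is the degree of the step if $j\in\mathcal M$, and is at least $1$ otherwise. So $|\Lambda x|\geq s$, and $\Lambda$ has at most $|Y|/s+\tO(n/\beta)$ orbits on $Y$. Lemma~\ref{lm:orbits} now gives the required bound for $\gen(E^*)$, and $\gen(\Pi)\leq\gen(E^*)+\log[\Pi:E^*]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The function $(\log s)/s$ decreases for $s\geq3$, and it takes the same value at $2$ and at $4$. So its maximum over the divisors $s$ of $n$ is $(\log q)/q$.

For the lower bound let $n$ be composite, and take $h=q$, $m=n/q$ and $u=1$ in Corollary~\ref{cor:level2}. Since $b_r(q)\geq q^{r-1}$ for $r\geq1$, there are at least $q^{\kappa n/q-1}$ solutions of level at most $2$. For prime $n$ the main term is absorbed by the error term.

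For the upper bound we count chains of steps $Y_k\to\dots\to Y_0$ with $|Y_k|=n$. There are $2^{O(\log^2n)}$ ways to choose the degrees $h_1,\dots,h_k$ and to label each step as rare or mixing. Fix these, and let $s$ be the product of the degrees of the mixing steps. Given the earlier steps, a rare step can be chosen in at most $2^{\tO(n/\beta)}$ ways, by Proposition~\ref{prop:rare}.

The size of $Y_{j-1}$, divided by the degrees of the mixing steps below it, is a product of degrees of rare steps. It is therefore at most $n/s$. By Proposition~\ref{prop:mixing} and Lemma~\ref{lm:max}(1), a mixing step of degree $h_j$ can be chosen in at most $h_j^{\kappa n/s}\,2^{\tO(n/\beta)}$ ways. As $k\leq\log n$, the number of chains is at most
\[
s^{\kappa n/s}\,2^{\tO(n/\beta)}\leq q^{\kappa n/q}\,2^{\tO(n^{31/32})}.
\]
This proves the first formula.

For $q\leq n^{1/100}$ the first formula implies the second. Let $n$ be large and composite, with $q>n^{1/100}$. Then $q\leq\sqrt n$, and all $h_j\geq q$. By \eqref{eq:rank} and Lemma~\ref{lm:max}(1),
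\[
\log\nu_\kappa(n)\leq\max\,\kappa\sum_{j=1}^k|Y_j|\,\frac{\log h_j}{h_j}+O(\log^2n)\leq\kappa\,\frac{\log q}{q}\cdot\frac{q}{q-1}\,n+O(\log^2n),
\]
where the maximum is over the sequences of degrees. This is asymptotic to the lower bound. The lower bound uses only level $2$, so the last sentence of the theorem follows as well.
\end{proof}

Our proofs use the layers of a multipermutation solution throughout, and they say nothing about solutions that are not multipermutation. The following question remains open.

\begin{ques}
Does Theorem~\ref{th:B} remain true if all indecomposable solutions of size $n$ are counted?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AMV} \"O. Akg\"un, M. Mereb, L. Vendramin, \emph{Enumeration of set-theoretic solutions to the Yang-Baxter equation}, Math. Comp. 91 (2022), 1469--1481.

\bibitem{AR} M. Ashford, O. Riordan, \emph{Counting racks of order $n$}, Electron. J. Combin. 24 (2017).

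\bibitem{Ba} D. Bachiller, \emph{Solutions of the Yang-Baxter equation associated to skew left braces, with applications to racks}, J. Knot Theory Ramifications 27 (2018); arXiv:1611.08138.

\bibitem{BCJ} D. Bachiller, F. Ced\'o, E. Jespers, \emph{Solutions of the Yang-Baxter equation associated with a left brace}, J. Algebra 463 (2016), 80--102.

\bibitem{CT} M. Castelli, S. Trappeniers, \emph{Studying solutions of the Yang-Baxter equation through skew braces, with an application to indecomposable involutive solutions with abelian permutation group}, arXiv:2303.00581.

\bibitem{CO} F. Ced\'o, J. Okni\'nski, \emph{Indecomposable solutions of the Yang-Baxter equation of square-free cardinality}, arXiv:2212.06753.

\bibitem{DW} A. Darlington, M. Wiertel, \emph{Indecomposable solutions with permutation brace of size $p^3$ and permutation braces of small sizes}, arXiv:2607.09898.

\bibitem{De} P. Dehornoy, \emph{Set-theoretic solutions of the Yang-Baxter equation, RC-calculus, and Garside germs}, Adv. Math. 282 (2015), 93--127.

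\bibitem{DH} K. Doerk, T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, Berlin, 1992.

\bibitem{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, in: Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{Ei} M. Eisermann, \emph{Quandle coverings and their Galois correspondence}, Fund. Math. 225 (2014).

\bibitem{ESS} P. Etingof, T. Schedler, A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. 100 (1999), 169--209.

\bibitem{GV} L. Guarnieri, L. Vendramin, \emph{Skew braces and the Yang-Baxter equation}, Math. Comp. 86 (2017), 2519--2534.

\bibitem{HJP} J. Hora, P. Jedli\v cka, A. Pilitowska, \emph{Non-involutive solutions of the Yang-Baxter equation of multipermutation level 2}, arXiv:2407.00755.

\bibitem{JP23} P. Jedli\v cka, A. Pilitowska, \emph{Indecomposable involutive solutions of the Yang-Baxter equation of multipermutation level 2 with non-abelian permutation group}, arXiv:2207.02944.

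\bibitem{JP24} P. Jedli\v cka, A. Pilitowska, \emph{Diagonals of solutions of the Yang-Baxter equation}, arXiv:2402.15652.

\bibitem{JP25} P. Jedli\v cka, A. Pilitowska, \emph{Indecomposable non-degenerate 2-permutational solutions of the Yang-Baxter equation}, arXiv:2508.17981.

\bibitem{JPZ} P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, \emph{The retraction relation for biracks}, J. Pure Appl. Algebra 223 (2019), 3594--3610.

\bibitem{JLPTV} E. Jespers, T. Letourmy, S. Properzi, M. Trombetti, A. Van Antwerpen, \emph{Free skew braces and free solutions of the Yang-Baxter equation}, preprint (cited from memory).

\bibitem{LV} V. Lebed, L. Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang-Baxter equation}, Adv. Math. 304 (2017), 1219--1261.

\bibitem{LYZ} J.-H. Lu, M. Yan, Y.-C. Zhu, \emph{On the set-theoretical Yang-Baxter equation}, Duke Math. J. 104 (2000), 1--18.

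\bibitem{Ru} W. Rump, \emph{A covering theory for non-involutive set-theoretic solutions to the Yang-Baxter equation}, J. Algebra 520 (2019), 136--170.

\bibitem{So} A. Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang-Baxter equation}, Math. Res. Lett. 7 (2000), 577--596.

\bibitem{Wa} G. E. Wall, \emph{Some applications of the Eulerian functions of a finite group}, J. Austral. Math. Soc. 2 (1961), 35--59.

\end{thebibliography}

\end{document}
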